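\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathfrak}
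\newcommand{\cov}{\mathrm{cov}(\mathcal M)}

\title{$R$-separable spaces in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the Miller model every regular $R$-separable space has $\pi$-weight at most $\w_1$. Consequently, in this model the product of a countable regular $R$-separable space with any countable $M$-separable space is $M$-separable, and $2^{\hot c}$ has no dense $R$-separable subspace. Both consequences are known to fail under CH.
\end{abstract}

\maketitle

\section{Introduction}

Scheepers \cite{Sch99} transferred the covering properties of Menger and Rothberger from open covers to dense sets. In the terminology of \cite{BelBonMat09}, a space $X$ is \emph{$M$-separable} if, whenever $D_n$, $n\in\w$, are dense in $X$, there are finite sets $F_n\subset D_n$ with dense union. It is \emph{$R$-separable} if the sets $F_n$ can always be taken to be singletons. All spaces below are $T_1$.

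Countable spaces of $\pi$-weight less than $\cov$ are $R$-separable \cite{Sch99}, and so are separable Hausdorff Fr\'echet--Urysohn (briefly, FU) spaces \cite{GruSak11}. For a separable metrizable $T$, the function space $C_p(T)$ is $R$-separable if and only if all finite powers of $T$ are Rothberger \cite[Theorem~13]{Sch99}.

Much of the work on these properties has been driven by the product problem raised in \cite{BelBonMatTka08}, see \cite[Question~1.2]{RepZdo20}. We consider its $R$-separable case:
\begin{quote}
Are there, in ZFC, two countable regular $R$-separable spaces whose product is not $M$-separable?
\end{quote}
Such pairs exist under CH \cite{BarDow11,GruSak11}. They also exist if $\cov=\hot d$ and this cardinal is regular\footnote{The examples in \cite{SzeTsaZdo21} are function spaces. One passes to countable dense subspaces as in the proof of Proposition~\ref{not_R}.} \cite[Proposition~3.1]{SzeTsaZdo21}, and hence under MA and in the Cohen model. Consistency results in the opposite direction have been obtained for FU factors under PFA \cite{BarDow12}, for $H$-separable factors in the Laver model \cite{BarMaeZdo23}, and for factors of the form $C_p(T)$ in the Miller model \cite{RepZdo20}. None of these classes contains all countable regular $R$-separable spaces, and as far as we know the question above has remained open. We answer it in the negative by means of the following structural result.

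By the \emph{Miller model} we mean an extension of a model of GCH by the countable support iteration of Miller forcing of length $\w_2$. It satisfies $\w_1=\hot u<\hot g=\hot d=\hot c=\w_2$, see \cite{BlaShe89,Bla10}.

\begin{theorem}\label{main_pi}
In the Miller model, every regular $R$-separable space has $\pi$-weight at most $\w_1$.
\end{theorem}

The closest earlier result is due to Dow \cite{Dow25}, who proved this bound in the Miller model for countable regular FU spaces. For FU spaces the bound also holds in the Cohen model \cite{BarDow12}. For $R$-separable spaces it fails there, because one of the two factors from \cite{SzeTsaZdo21} must have $\pi$-weight at least $\hot d$. On the covering side, Haberl, Szewczak and Zdomskyy \cite{HabSzeZdo25} showed that Rothberger sets of reals have size at most $\w_1$ in the Miller model, and Theorem~\ref{main_pi} is the analogue of their result for dense sets.

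The bound $\w_1$ cannot be lowered, since ZFC gives a countable regular FU space of uncountable $\pi$-weight \cite{Dow14}. Regularity cannot be dropped, see Example~\ref{ex_haus}. Nor can $R$ be replaced with $M$, as witnessed by $C_p(2^\w)$.

\begin{theorem}\label{main_prod}
In the Miller model, let $X$ be a regular $R$-separable space and $Y$ an $M$-separable space such that all dense subspaces of $X\times Y$ are separable (e.g., let $X$ and $Y$ be countable). Then $X\times Y$ is $M$-separable.

In particular, in this model all finite products of countable regular $R$-separable spaces are $M$-separable.
\end{theorem}

Thus the existence of two countable regular $R$-separable spaces with non-$M$-separable product is independent of ZFC. The products in Theorem~\ref{main_prod} need not be $R$-separable, see Proposition~\ref{not_R}, and we have not been able to answer the following

\begin{question}
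Is it consistent that the product of any two countable regular $R$-separable spaces is $R$-separable?
\end{question}

Dense subspaces of Cantor cubes are one of the two main classes of examples studied in \cite{BelBonMat09}. Under CH there is a $\gamma$-set of size $\hot c$ \cite{GalMil84}, and it yields a dense $R$-separable subspace of $2^{\hot c}$. By the next corollary, some assumption beyond ZFC is necessary here.

\begin{corollary}\label{main_cube}
In the Miller model, $2^\kappa$ has a dense $R$-separable subspace if and only if $\kappa\leq\w_1$. Moreover, in this model every $R$-separable topological group has weight at most $\w_1$.
\end{corollary}

\begin{question}
Does $2^{\w_1}$ have a dense $R$-separable subspace in ZFC?
\end{question}

Our starting point is the argument by which Aurichi, Maesano and Zdomskyy \cite{AurMaeZdo25} improve $M$-separable selections under the near coherence of filters. They treat one point at a time, so that the traces of open sets form a filter. They move this filter by a finite-to-one map into an ultrafilter with fewer than $\hot d$ generators, and then merge the local witnesses into a single one. We use this idea twice. It leads from Theorem~\ref{main_pi} to Theorem~\ref{main_prod}, and it gives the first step in the proof of Theorem~\ref{main_pi}, which we now describe.

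For a filter $\F$ on $\w$ and a finite-to-one $\phi:\w\to\w$ set $\phi(\F)=\{A\subset\w:\phi^{-1}[A]\in\F\}$. This is the filter generated by $\{\phi[F]:F\in\F\}$. We shall need two principles.
\begin{quote}
NCF: For any free ultrafilters $\F,\CG$ on $\w$ there is a finite-to-one $\phi$ with $\phi(\F)=\phi(\CG)$.

FD: For any free filter $\F$ on $\w$ there is a finite-to-one $\phi$ such that $\phi(\F)$ is either the filter of cofinite sets or an ultrafilter.
\end{quote}
It is known that $\hot u<\hot g$ implies FD, that FD implies NCF \cite{BlaLaf89}, and that NCF implies $\hot u<\hot d$ \cite{Bla86}.

A subset of a space is \emph{groupable} if it can be partitioned into non-empty finite sets $F_k$, $k\in\w$, so that each non-empty open set meets all but finitely many $F_k$. A space is \emph{crowded} if it has no isolated points. Following \cite{BelBonMat09}, a crowded space is \emph{$GN$-separable} if for any dense sets $D_n$, $n\in\w$, there are $x_n\in D_n$ such that $\{x_n:n\in\w\}$ is groupable. Groupable sets are dense, so $GN$-separable spaces are $R$-separable.

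\begin{theorem}\label{main_fd}
(FD) Every crowded $R$-separable space is $GN$-separable.
\end{theorem}

The corresponding fact about covers is Zdomskyy's theorem that Rothberger sets of reals are Hurewicz under $\hot u<\hot g$, see \cite{Zdo05}. The conclusion of Theorem~\ref{main_fd} fails under CH, since the maximal $R$-separable space from \cite{GruSak11} has no two disjoint dense subsets.

\begin{question}
Does $\hot u<\hot g$ imply that every regular $R$-separable space has $\pi$-weight less than $\hot c$?
\end{question}

For definable topologies our argument needs no additional axioms. A topology on a countable set $X$ is \emph{analytic} if it is an analytic subset of $\mathcal P(X)$, identified with $2^X$.

\begin{theorem}\label{main_an}
Every countable regular $R$-separable space with an analytic topology has a countable $\pi$-base. In particular, every countable $R$-separable topological group with an analytic topology is metrizable.
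\end{theorem}

For FU spaces this was proved by Shibakov \cite{Shi17}, and for FU groups by Todor\v{c}evi\'c and Uzc\'ategui \cite{TodUzc05}.

We assume familiarity with countable support iterations at the level of \cite{Abr10}. Cardinal characteristics are as in \cite{Bla10}. The notions of $H$-separability and of Rothberger, Hurewicz and $\gamma$-sets enter only through quoted results and can be found in \cite{BelBonMat09,RepZdo19}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$R$-separable spaces under FD}

Both $M$- and $R$-separability imply separability and are inherited by dense subspaces and by open subspaces. In a crowded space all finite sets are nowhere dense and all dense subspaces are crowded. We use these facts without further mention.

\begin{definition}
Let $X=\la\w,\tau\ra$ be a crowded space and $x\in X$. By $\F_x$ we denote the free filter on $\w$ generated by the sets $U\setminus n$, where $x\in U\in\tau$ and $n\in\w$.
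\end{definition}

The generators of $\F_x$ are non-empty open sets. Hence every dense subset of $X$ meets every element of $\F_x$.

\begin{lemma}\label{merge}
Let $X=\la\w,\tau\ra$ be crowded. Suppose that for every $x\in X$ there is a finite-to-one $\phi_x$ such that $\phi_x(\F_x)$ is the filter of cofinite sets. Then $X$ is a groupable subset of itself.
\end{lemma}
\begin{proof}
Choose $0=k_0<k_1<\cdots$ so that for all $x\leq i$ the interval $[k_i,k_{i+1})$ contains $\phi_x^{-1}(n)$ for some $n\geq i$. If $x\in U\in\tau$, then $\phi_x[U]$ is cofinite, say $\phi_x[U]\supset\w\setminus n_0$. Therefore $U$ meets $[k_i,k_{i+1})$ for all $i\geq\max\{x,n_0\}$.
\end{proof}

The next proof follows the pattern of \cite[Proposition~2.3]{AurMaeZdo25}. Its last step is the familiar observation that a rapid ultrafilter has no base of size less than $\hot d$.

\begin{proposition}\label{fd_group}
(FD) Every crowded $R$-separable space $X=\la\w,\tau\ra$ is a groupable subset of itself.
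\end{proposition}
\begin{proof}
By Lemma~\ref{merge} and FD it is enough to show that $\phi(\F_x)$ is not an ultrafilter for any $x\in X$ and any finite-to-one $\phi$. Suppose that it is. Fix a free ultrafilter $\CG$ with a base of size less than $\hot d$. By NCF there is a finite-to-one $\psi$ with $\psi(\phi(\F_x))=\psi(\CG)$. Replacing $\phi$ with $\psi\circ\phi$, we may assume that the ultrafilter $\phi(\F_x)$ has a base $\B$ with $|\B|<\hot d$. For $B\in\B$ let $e_B\in\w^\w$ be the increasing enumeration of $B$.

Let $g\in\w^\w$ be increasing. The sets $D_n=\{y\in\w:\phi(y)\geq g(n)\}$ are cofinite and hence dense. Pick $y_n\in D_n$ so that $Z=\{y_n:n\in\w\}$ is dense. Since $Z$ meets all elements of $\F_x$, the set $\phi[Z]$ meets all elements of the ultrafilter $\phi(\F_x)$, and so it contains some $B\in\B$. We have $\phi(y_m)\geq g(n)$ for all $m\geq n$. Thus $|B\cap g(n)|\leq n$, that is, $e_B(n)\geq g(n)$, for every $n$. It follows that $\{e_B:B\in\B\}$ is dominating, which contradicts $|\B|<\hot d$.
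\end{proof}

\noindent\textit{Proof of Theorem~\ref{main_fd}.}
Given dense subsets $D_n$ of a crowded $R$-separable space $X$, pick $x_n\in D_n$ so that $Z=\{x_n:n\in\w\}$ is dense. The subspace $Z$ is countably infinite, crowded and $R$-separable, so it is groupable in itself by Proposition~\ref{fd_group}. Since $Z$ is dense, the same partition shows that it is groupable in $X$.
\hfill$\Box$
\medskip

\begin{proposition}\label{an_gn}
Every countable crowded $R$-separable space with an analytic topology is $GN$-separable.
\end{proposition}
\begin{proof}
Subspaces of such a space have analytic topologies. So, as in the previous proof, it suffices to verify the assumption of Lemma~\ref{merge} for a crowded $\la\w,\tau\ra$ with $\tau$ analytic. Each $\F_x$ is then an analytic free filter and thus has the Baire property. By \cite{Tal80}, some finite-to-one map sends such a filter to the filter of cofinite sets.
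\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sparse dense sets and analytic topologies}

No assumptions beyond ZFC are made in this section. We first show that dense subsets of $GN$-separable spaces can be thinned out as much as we like.

\begin{lemma}\label{sparse}
Let $X=\la\w,\tau\ra$ be $GN$-separable, $D\subset X$ dense, and $f\in\w^\w$. Then there is a groupable $Z\subset D$ such that $f(z)\leq z'$ for all $z<z'$ in $Z$.
\end{lemma}
\begin{proof}
We may assume that $f$ is increasing and $f(n)>n$ for all $n$. The $GN$-separability, applied to the constant sequence, gives pairwise disjoint non-empty finite sets $F_m\subset D$ such that each non-empty open set meets all but finitely many of them. Passing to a subsequence, we can arrange that $f(\max F_m)\leq\min F_{m+1}$ for all $m$.

Split $\w$ into infinite sets $N_n$, $n\in\w$. Each $D_n=\bigcup_{m\in N_n}F_m$ is dense, so there are $z_n\in D_n$ such that $Z=\{z_n:n\in\w\}$ is groupable. This set has at most one point in each $F_m$, and therefore it is as required.
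\end{proof}

The next proposition is the combinatorial core of the paper. In its applications $Q$ consists of approximations to an open set, and $B_r$ is the set of points which the approximation $r$ has already excluded from this open set.

\begin{proposition}\label{core}
Let $X=\la\w,\tau\ra$ be $GN$-separable. Let $\la Q,\leq\ra$ be a non-empty countable preordered set and $B_r\subset\w$, $r\in Q$, be such that
\begin{itemize}
\item[$(a)$] $B_r\subset B_{r'}$ whenever $r'\leq r$;
\item[$(b)$] $\w\setminus\bigcup_{r'\leq r}B_{r'}$ is nowhere dense for every $r\in Q$.
\end{itemize}
Then there is a sequence $\la Z_k:k\in\w\ra$ of finite subsets of $\w$ such that
\begin{itemize}
\item[$(c)$] each non-empty open set meets all but finitely many $Z_k$;
\item[$(d)$] for every $r\in Q$ and all but finitely many $k$ there is $r'\leq r$ with $Z_k\subset B_{r'}$.
\end{itemize}
\end{proposition}
\begin{proof}
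Write $Q=\{r_n:n\in\w\}$ and set $A_n=\w\setminus\bigcup_{r'\leq r_n}B_{r'}$. For $z\notin A_n$ fix $e(n,z)\in\w$ such that
$$r_{e(n,z)}\leq r_n\quad\mbox{and}\quad z\in B_{r_{e(n,z)}}.$$
By $(b)$ the sets $\w\setminus\bigcup_{i\leq n}A_i$ are dense. Selecting one point from each of them, we get a dense set $D$ such that $D\cap A_n$ is finite for all $n$. Choose $g(n)>n$ with $D\cap A_n\subset g(n)$, and set
$$f(z)=\max\big(\{0\}\cup\{g(e(n,z)):n\leq z,\ z\notin A_n\}\big).$$
Let $Z\subset D$ be given by Lemma~\ref{sparse} for this $f$, and let $\la Z_k:k\in\w\ra$ be a partition witnessing that $Z$ is groupable. Then $(c)$ holds.

To check $(d)$, fix $n\in\w$. For all but finitely many $k$ we have $\min Z_k\geq g(n)$. Take such a $k$ and list $Z_k$ as $z_0<\dots<z_{l-1}$. We define $n_0=n$ and $n_{j+1}=e(n_j,z_j)$ for $j<l$, checking by induction that
$$g(n_j)\leq z_j\quad\mbox{for all }j<l.$$
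This is true for $j=0$. Suppose that it is true for $j$. Then $n_j\leq z_j$, and $z_j\notin A_{n_j}$ because $z_j\in D\setminus g(n_j)$. Hence $n_{j+1}$ is defined and $g(n_{j+1})\leq f(z_j)$. If $j+1<l$, then $f(z_j)\leq z_{j+1}$, which completes the induction.

Now $r_{n_l}\leq\dots\leq r_{n_0}=r_n$ and $z_j\in B_{r_{n_{j+1}}}$ for all $j<l$. By $(a)$ we conclude that $Z_k\subset B_{r_{n_l}}$.
\end{proof}

In the proofs of Theorems~\ref{main_pi} and \ref{main_an}, regularity is used only through the following lemma.

\begin{lemma}\label{reduce}
Let $X$ be a regular space.
\begin{enumerate}
\item If $\A$ is a family of somewhere dense subsets of $X$ such that each non-empty open set contains an element of $\A$, then $X$ has a $\pi$-base of size at most $|\A|$.
\item If $X$ is $R$-separable and $\pi w(X)>\w$, then $X$ has a countable crowded $R$-separable subspace $X_1$ with $\pi w(X_1)\geq\pi w(X)$.
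\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every non-empty open set contains the closure of another one. Hence $\{\mathrm{Int}(\bar A):A\in\A\}$ is a $\pi$-base.

(2) Let $I$ be the set of isolated points of $X$, which is countable. The open subspace $X\setminus\bar I$ is non-empty, since otherwise $X$ would have a countable $\pi$-base. It is also crowded and $R$-separable, and so is any countable dense subspace $X_1$ of it. The singletons from $I$, together with any $\pi$-base of $X_1$, form a family as in (1). Thus $\pi w(X)\leq\w+\pi w(X_1)$.
\end{proof}

The derivative in the next proof is borrowed from \cite{Shi17}.
\medskip

\noindent\textit{Proof of Theorem~\ref{main_an}.}
By Lemma~\ref{reduce}(2) we may assume that $X=\la\w,\tau\ra$ is crowded. Then it is $GN$-separable by Proposition~\ref{an_gn}. Fix a continuous $h:\w^\w\to\mathcal P(\w)$ with range $\tau\setminus\{\emptyset\}$. For a closed $P\subset\w^\w$ let $Q(P)$ be the set of all $s\in\w^{<\w}$ such that $P$ meets $[s]=\{b\in\w^\w:s\subset b\}$. For $s\in Q(P)$ set
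$$A(P,s)=\bigcap\{h(b):b\in P\cap[s]\}.$$
Let $P_0=\w^\w$. We obtain $P_{\xi+1}$ from $P_\xi$ by removing $[s]$ for all $s\in Q(P_\xi)$ such that $A(P_\xi,s)$ is somewhere dense, and we take intersections at limit stages. There is $\eta<\w_1$ with $P_{\eta+1}=P_\eta$.

Suppose that $P:=P_\eta$ is non-empty. Order $Q=Q(P)$ by letting $t\leq s$ iff $t\supset s$, and set $B_s=\w\setminus\bigcup\{h(b):b\in P\cap[s]\}$. By the continuity of $h$, each $x\notin A(P,s)$ belongs to $B_t$ for some $t\leq s$ in $Q$. All sets $A(P,s)$ are nowhere dense, so Proposition~\ref{core} applies and gives $\la Z_k:k\in\w\ra$. Using $(d)$, construct $s_0\subsetneq s_1\subsetneq\cdots$ in $Q$ and $k_0<k_1<\cdots$ with $Z_{k_i}\subset B_{s_i}$. Then $b=\bigcup_{i\in\w}s_i\in P$, and the non-empty open set $h(b)$ misses every $Z_{k_i}$. This contradicts $(c)$.

Thus $P_\eta=\emptyset$. Consequently, each $h(b)$ contains a somewhere dense set of the form $A(P_\xi,s)$ with $\xi<\eta$. There are only countably many such sets, and it remains to apply Lemma~\ref{reduce}(1).

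The statement about groups follows because the weight of a topological group equals its $\pi$-weight.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The $\pi$-weight in the Miller model}

In the Miller model the recursive choice of the branch $b$ in the last proof is replaced by the following property of Repov\v{s} and Zdomskyy \cite[Definition~2.1]{RepZdo19}. We state it for dense sets rather than for maps choosing extensions.

\begin{definition}
A poset $\IP$ has property $(\dagger)$ if the following holds for all sufficiently large $\theta$. Whenever $M\prec H(\theta)$ is countable, $\IP\in M$, $p\in\IP\cap M$, and $\D$ is a countable family of dense subsets of the poset $\IP\cap M$, there is $q\leq p$ forcing that the generic filter meets every $D\in\D$.
\end{definition}

Note that the elements of $\D$ need not be traces of sets from $M$. Miller forcing $\IM$ has $(\dagger)$ by \cite[Lemma~2.5]{RepZdo19}. We need the same for its iterations, and we claim no originality for this step. The proof is that of \cite[Lemma~2.8]{Abr10} with one additional clause, as in \cite[Lemma~2.4]{RepZdo19}; see also \cite{HabSzeZdo25}.

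\begin{lemma}\label{dagger}
Every countable support iteration $\IP_\delta$ of Miller forcing has property $(\dagger)$.
\end{lemma}
\begin{proof}
Fix $M$ and $\D$ as in the definition. The iteration is definable from $\IP_\delta$, so it belongs to $M$. Take a countable $N\prec H(\theta)$ with $M\in N$ and $\D\subset N$; then also $M\subset N$. For $\alpha\in M\cap(\delta+1)$ let $\D_\alpha$ be the countable family of all dense subsets of $\IP_\alpha\cap M$ lying in $N$. Call $q\in\IP_\alpha$ \emph{good} if it forces that $\dot G_\alpha$ meets every element of $\D_\alpha$. We begin with an observation.
\begin{itemize}
\item[$(*)$] Let $\alpha\leq\beta\leq\delta$ be in $M$, and let $G_\alpha$ be a generic filter containing a good condition. If $p\in\IP_\beta\cap M$, $p\uhr\alpha\in G_\alpha$ and $D\in\D_\beta$, then there is $p'\in D$ with $p'\leq p$ and $p'\uhr\alpha\in G_\alpha$.
\end{itemize}
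Indeed, consider the set
$$D'=\{p'\uhr\alpha:p'\in D,\ p'\leq p\}\cup\{r\in\IP_\alpha\cap M:r\perp p\uhr\alpha\}\in N.$$
If $r\in\IP_\alpha\cap M$ is compatible with $p\uhr\alpha$, then they have a common extension $r'\in M$, and some $p'\in D$ extends $r'^{\frown}p\uhr[\alpha,\beta)$. Hence $D'\in\D_\alpha$. Any element of $G_\alpha\cap D'$ lies in the first part of $D'$, which proves $(*)$.

\begin{claim}\label{ext}
Let $\alpha\leq\beta\leq\delta$ be in $M$, let $q\in\IP_\alpha$ be good, and let $\dot p$ be a $\IP_\alpha$-name such that $q$ forces $\dot p\in\IP_\beta\cap M$ and $\dot p\uhr\alpha\in\dot G_\alpha$. Then there is a good $q'\in\IP_\beta$ such that $q'\uhr\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.
\end{claim}
\begin{proof}
We use induction on $\beta\in M$ and may assume that $\alpha<\beta$.

Let $\beta=\gamma+1$. By the inductive assumption we may suppose that $\alpha=\gamma$. Work in $V[G_\gamma]$, where $q\in G_\gamma$, and let $p$ be the value of $\dot p$. For $D\in\D_\beta$ set
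$$D^*=\{p'(\gamma)^{G_\gamma}:p'\in D,\ p'\uhr\gamma\in G_\gamma\}.$$
Every element of $\IM\cap M[G_\gamma]$ equals $s(\gamma)^{G_\gamma}$ for some $s\in\IP_\beta\cap M$ with $s\uhr\gamma$ trivial. So $(*)$ shows that $D^*$ is dense in $\IM\cap M[G_\gamma]$. Since $M[G_\gamma]\prec H(\theta)^{V[G_\gamma]}$ and $\IM$ has $(\dagger)$, some extension of $p(\gamma)^{G_\gamma}$ forces that the Miller generic meets $D^*$ for all $D\in\D_\beta$. Let $q'\uhr\gamma=q$, and let $q'(\gamma)$ be a name for such an extension. Then $q'$ is as required.

Let $\beta$ be a limit ordinal. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $M\cap\beta$ cofinal in $M\cap\beta$, and write $\D_\beta=\{D_n:n\in\w\}$. Set $q_0=q$ and $\dot p_{-1}=\dot p$. Suppose that $q_n\in\IP_{\alpha_n}$ is good and forces $\dot p_{n-1}\in\IP_\beta\cap M$ and $\dot p_{n-1}\uhr\alpha_n\in\dot G_{\alpha_n}$. By $(*)$ there is a $\IP_{\alpha_n}$-name $\dot p_n$ such that
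$$q_n\Vdash\dot p_n\in D_n,\quad\dot p_n\leq\dot p_{n-1},\quad\dot p_n\uhr\alpha_n\in\dot G_{\alpha_n}.$$
The inductive assumption gives a good $q_{n+1}\in\IP_{\alpha_{n+1}}$ which satisfies $q_{n+1}\uhr\alpha_n=q_n$ and forces $\dot p_n\uhr\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

Let $q'=\bigcup_{n\in\w}q_n$, extended trivially to the remaining coordinates. Suppose that $r\leq q'$ decides $\dot p_n$ to be $s\in\IP_\beta\cap M$. For every $m$ the condition $r$ forces $s\uhr\alpha_m\in\dot G_{\alpha_m}$, so $r\uhr\alpha_m\leq s\uhr\alpha_m$ by separativity. The support of $s$ is contained in $M\cap\beta$, and hence $r\leq s$. Thus $q'\Vdash\dot p_n\in\dot G_\beta$ for all $n\geq-1$. In particular, $q'$ is good.
\end{proof}

The trivial condition in $\IP_0$ is good and $\D\subset\D_\delta$. So the lemma follows from Claim~\ref{ext} with $\alpha=0$ and $\beta=\delta$.
\end{proof}

Let $V[G]$ be the Miller model, and for $\alpha<\w_2$ let $V[G_\alpha]$ be the intermediate extensions. We recall two standard facts, see the proofs of \cite[Lemma~5.10]{BlaShe87} and \cite[Lemma~2.3]{RepZdo20}. First, each $V[G_\alpha]$ satisfies CH, and $V[G]$ is an extension of $V[G_\alpha]$ by a countable support iteration of Miller forcing. Second, suppose that in $V[G]$ we are given finitely many sets of reals and a partial map $\Phi$ from reals to reals. Then there is $\alpha<\w_2$ such that $V[G_\alpha]$ is closed under $\Phi$ and contains $S\cap V[G_\alpha]$ as an element for each of the given sets $S$.

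\begin{proposition}\label{miller}
In the Miller model, let $X=\la\w,\tau\ra$ be $GN$-separable. Then there is $\alpha<\w_2$ such that every non-empty open subset of $X$ contains a somewhere dense set belonging to $V[G_\alpha]$.
\end{proposition}
\begin{proof}
Let $\N$ be the family of nowhere dense subsets of $X$, and let $\W$ be the set of all sequences of finite subsets of $\w$ satisfying $(c)$ of Proposition~\ref{core}. To each pair consisting of a preorder on $\w$ and a sequence $\la B_n:n\in\w\ra$ which satisfy $(a)$ and $(b)$, let $\Phi$ assign an element of $\W$ satisfying $(d)$. All these objects can be coded by reals. So there is $\alpha<\w_2$ such that $V'=V[G_\alpha]$ is closed under $\Phi$, and both $\N'=\N\cap V'$ and $\W'=\W\cap V'$ belong to $V'$. We show that this $\alpha$ works.

Let $\IP\in V'$ be the iteration leading from $V'$ to $V[G]$. Suppose that some non-empty $U\in\tau$ contains no somewhere dense set from $V'$. Then in $V'$ there are a $\IP$-name $\dot U$ for a subset of $\w$ and $p\in\IP$ forcing the following:
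\begin{itemize}
\item[$(i)$] every subset of $\dot U$ which lies in $V'$ belongs to $\N'$;
\item[$(ii)$] if $\la Z_k:k\in\w\ra\in\W'$, then $\dot U$ meets all but finitely many $Z_k$.
\end{itemize}
Working in $V'$, take a countable $M\prec H(\theta)$ containing $\IP$, $p$ and $\dot U$. Let $Q=\{r\in\IP\cap M:r\leq p\}$, and for $r\in Q$ set
$$A_r=\{x\in\w:r\Vdash x\in\dot U\},\qquad B_r=\{x\in\w:r\Vdash x\notin\dot U\}.$$
Condition $(a)$ is clear. Since $A_r\in V'$ and $r\Vdash A_r\subset\dot U$, item $(i)$ yields $A_r\in\N'$. If $x\notin A_r$, then some $r'\leq r$ forces $x\notin\dot U$, and by elementarity such an $r'$ can be found in $Q$. Thus $\w\setminus\bigcup\{B_{r'}:r'\in Q,\ r'\leq r\}\subset A_r$, and $(b)$ holds as well.

Identify $Q$ with $\w$ by a bijection lying in $V'$. Since $V'$ is closed under $\Phi$, there is $\la Z_k:k\in\w\ra\in\W'$ satisfying $(d)$ for $Q$ and $\la B_r:r\in Q\ra$. By $(d)$, for every $i\in\w$ the set
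$$D_i=\{r\in\IP\cap M:r\perp p\}\cup\{r\in Q:\exists k\geq i\ (Z_k\subset B_r)\}$$
is dense in $\IP\cap M$. Moreover, $\la D_i:i\in\w\ra\in V'$. Lemma~\ref{dagger}, applied in $V'$, gives $q\leq p$ forcing that the generic filter meets every $D_i$. A filter containing $p$ can meet $D_i$ only in its second part. Hence $q$ forces that $\dot U\cap Z_k=\emptyset$ for infinitely many $k$, which contradicts $(ii)$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main_pi}.}
By Lemma~\ref{reduce}(2) it is enough to consider a crowded regular $R$-separable space $X=\la\w,\tau\ra$. The Miller model satisfies FD, so $X$ is $GN$-separable by Theorem~\ref{main_fd}. Let $\alpha$ be given by Proposition~\ref{miller}. Since $|\mathcal P(\w)\cap V[G_\alpha]|=\w_1$, Lemma~\ref{reduce}(1) yields $\pi w(X)\leq\w_1$.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Products, Cantor cubes, and examples}

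We shall use the following result of Aurichi, Maesano and Zdomskyy. A related lemma for the Miller model appears in \cite{RepZdo20}.

\begin{proposition}[{\cite[Proposition~2.3]{AurMaeZdo25}}]\label{amz}
(NCF) Let $\CG$ be a free ultrafilter with a base of size less than $\hot d$, and let $E_n$, $n\in\w$, be dense subsets of a countable $M$-separable space $Y$. Then there are finite $L_n\subset E_n$ such that $\{n\in\w:W\cap L_n\neq\emptyset\}\in\CG$ for every non-empty open $W\subset Y$.
\end{proposition}

Since the ultrafilter does not depend on the sequence of dense sets, many such selections can be combined.

\begin{proposition}\label{ncf_prod}
(NCF) If $X$ and $Y$ are countable, $\pi w(X)<\hot d$, and $Y$ is $M$-separable, then $X\times Y$ is $M$-separable.
\end{proposition}
\begin{proof}
Fix a free ultrafilter $\CG$ with a base $\CG_0$ and a $\pi$-base $\B$ of $X$ such that $|\CG_0|,|\B|<\hot d$. Write $X\times Y$ as an increasing union of finite sets $K_m$, $m\in\w$. Let $D_n$, $n\in\w$, be dense in $X\times Y$.

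For $O\in\B$ the projection $E^O_n$ of $D_n\cap(O\times Y)$ to $Y$ is dense in $Y$. Let $L^O_n\subset E^O_n$, $n\in\w$, be given by Proposition~\ref{amz}. Choose $f_O\in\w^\w$ so that $L^O_n$ is contained in the projection of $D_n\cap(O\times Y)\cap K_{f_O(n)}$ for all $n$.

The functions $n\mapsto f_O(\min(C\setminus n))$, where $O\in\B$ and $C\in\CG_0$, do not form a dominating family. Hence there is an increasing $h\in\w^\w$ such that for all $O$ and $C$ we have $f_O(\min(C\setminus n))<h(n)$ for some $n$. For $m=\min(C\setminus n)$ this gives $f_O(m)<h(m)$. Thus the set $\{m:f_O(m)<h(m)\}$ meets every element of $\CG_0$, and so it belongs to $\CG$.

Set $F_n=D_n\cap K_{h(n)}$. Given $O\in\B$ and a non-empty open $W\subset Y$, the set of those $n$ for which both $f_O(n)<h(n)$ and $W\cap L^O_n\neq\emptyset$ is in $\CG$. For each such $n$ the set $F_n$ meets $O\times W$. Therefore $\bigcup_{n\in\w}F_n$ is dense.
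\end{proof}

\noindent\textit{Proof of Theorem~\ref{main_prod}.}
Let $D_n$, $n\in\w$, be dense in $X\times Y$. By our assumption we may take them to be countable. Let $X_0\subset X$ and $Y_0\subset Y$ be the projections of $\bigcup_{n\in\w}D_n$. These are countable dense subspaces, so $X_0$ is regular and $R$-separable, and $Y_0$ is $M$-separable. By Theorem~\ref{main_pi} we have $\pi w(X_0)\leq\w_1<\hot d$. Proposition~\ref{ncf_prod} gives finite $F_n\subset D_n$ whose union is dense in $X_0\times Y_0$, and hence in $X\times Y$.

The second part follows by induction on the number of factors.
\hfill$\Box$
\medskip

For the next two proofs we recall that in the Miller model there are $\gamma$-sets $T_0,T_1\subset2^\w$ such that $T_0\times T_1$ is not Hurewicz \cite[Theorem~1.1]{RepZdo19}. Also, $C_p(T)$ is FU for every $\gamma$-set $T$ \cite{GerNag82}.
\medskip

\noindent\textit{Proof of Corollary~\ref{main_cube}.}
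We may assume that $\kappa$ is uncountable. By Lemma~\ref{reduce}(1), a dense subspace of $2^\kappa$ has $\pi$-weight at least $\pi w(2^\kappa)=\kappa$. So Theorem~\ref{main_pi} gives the ``only if'' part.

One of the $\gamma$-sets $T_0,T_1$, call it $T$, is uncountable. The restrictions to $T$ of continuous maps $2^\w\to2$ form a countable dense subspace of $2^T$. It is FU and hence $R$-separable. By the previous paragraph $|T|=\w_1$, which proves the ``if'' part.

Finally, topological groups are regular, and their weight equals their $\pi$-weight.
\hfill$\Box$
\medskip

\begin{proposition}\label{not_R}
In the Miller model there are two countable regular FU spaces whose product is not $R$-separable.
\end{proposition}
\begin{proof}
Let $T$ be the topological sum of $T_0$ and $T_1$. Then $T^2$ is not Hurewicz, so it is not Rothberger by $\hot u<\hot g$ and \cite{Zdo05}. Hence $C_p(T)=C_p(T_0)\times C_p(T_1)$ is not $R$-separable \cite[Theorem~13]{Sch99}. This space has a countable network, so the failure is witnessed by a sequence of countable dense sets. The two projections of their union are as required.
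\end{proof}

We finish with two ZFC examples concerning the assumptions used above. Like the space from \cite[Section~2]{BarMaeZdo23}, they refine the topology of the rationals. Fix a partition of $\IQ$ into finite sets $P_n$, $n\in\w$, such that $\lim_{n\to\infty}|P_n\cap O|=\infty$ for every non-empty open interval $O$. Let $\I$ be an ideal on $\IQ$ containing no such interval. By $\IQ_\I$ we denote $\IQ$ with the Hausdorff topology generated by the sets $O\setminus I$, where $O$ is an open interval and $I\in\I$. A set $D$ is dense in $\IQ_\I$ if and only if $D\cap O\notin\I$ for all non-empty intervals $O$ with rational endpoints.

\begin{example}\label{ex_haus}
\emph{There is a countable Hausdorff $R$-separable space of $\pi$-weight $\hot c$ with an analytic topology.}

Reindex the partition as $\{P_t:t\in2^{<\w}\}$, and let $\I$ be generated by the sets $L_b=\bigcup_{n\in\w}P_{b\uhr n}$, $b\in2^\w$. The topology of $\IQ_\I$ is analytic, since its elements are the countable unions of members of an analytic base. If $F\subset2^\w$ is finite and $O$ is a non-empty interval, then $O\setminus\bigcup_{b\in F}L_b$ meets $L_c$ for every $c\notin F$. So a non-empty open set lies in only finitely many of the open sets $\IQ\setminus L_c$, and $\pi w(\IQ_\I)=\hot c$.

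Let $E_0,\dots,E_{m-1}\notin\I$. The set $\{t:E_i\cap P_t\neq\emptyset\}$ is not covered by finitely many branches, so it contains an infinite antichain $C_i$. We may assume that $C_i$ converges to some $b_i\in2^\w$. All but finitely many nodes of $C_i$ lie on none of the branches $b_j$, and each such node is incomparable with all but finitely many nodes of every $C_j$. Hence we can choose pairwise incomparable $t_i\in C_i$, $i<m$. This gives points $x_i\in E_i\cap P_{t_i}$ which cannot be covered by fewer than $m$ sets $L_b$.

Given dense sets $D_n$, allot $m$ indices $n$ to each pair $\la O,m\ra$, where $O$ has rational endpoints, using each index once. Apply the previous paragraph to the corresponding sets $D_n\cap O$. The selected points form a dense set.
\end{example}

Proposition~\ref{fd_group} uses only a decreasing sequence of dense sets, whereas Lemma~\ref{sparse} uses a disjoint one. The difference is real. A space is \emph{$mR$-separable} if it satisfies the definition of $R$-separability for decreasing sequences. The following example answers \cite[Question~1.3(2)]{BarMaeZdo23} for Hausdorff spaces; we do not settle the regular case.

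\begin{example}
\emph{There is a countable Hausdorff $mR$-separable space which is not $R$-separable.}

Let $\I=\{I\subset\IQ:\sup_{n\in\w}|I\cap P_n|<\infty\}$. Given a decreasing sequence of dense sets $D_k$, allot $m$ indices to each pair $\la O,m\ra$ as above. If $k$ is the largest of them, choose $m$ points of $D_k\cap O$ lying in a single $P_n$, one for each of the allotted indices. The selected points form a dense set, so $\IQ_\I$ is $mR$-separable.

On the other hand, split $\w$ into infinite sets $N_k$, $k\in\w$. The sets $\bigcup_{n\in N_k}P_n$ are dense. Any choice of one point from each of them belongs to $\I$ and therefore is not dense.
\end{example}

\end{document}
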